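\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs,array,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\capt}[2]{\langle #2\rangle_{#1}}
\newcommand{\atom}[1]{({?}{>}\,#1)}
\newcommand{\ahead}[1]{({?}{=}\,#1)}
\newcommand{\app}{\mathbin{+\!\!+}}
\newcommand{\feed}{\mathbin{\triangleright}}
\newcommand{\F}{\mathsf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\head}{\mathsf{head}}
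\newcommand{\opt}{\mathsf{opt}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\reset}{\mathsf{reset}}

\title{Product-Linear Matching with Backtracking Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In PCRE and ECMAScript, the result of a regular expression is the first match
found by a backtracking search. For an expression of size $m$ and a text of
length $n$, the known $O(mn)$-time algorithms cover only part of these
semantics. They omit the lazy plus of ECMAScript over a body that can match the
empty word, and they recover captures inside lookarounds only by using the
capture reset of ECMAScript. We give a deterministic $O(mn)$-time algorithm for
both dialects, with their respective rules for empty iterations. It supports
greedy, lazy, and possessive quantifiers, atomic groups, lookarounds, and
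capture groups, nested arbitrarily. For PCRE, it finds the matched interval in
$O(m)$ words and the captures in $O(mn^{\delta})$ words for any fixed
$\delta>0$. The algorithm replaces the ordered list of matches of each
subexpression by a summary with three fields, and combines two summaries in
constant time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Which prefix of \texttt{ab} does $((a\mid\eps)(\eps\mid b))^*$ match?\footnote{The
example is from Barri\`ere and Pit-Claudel~\cite{BP24}. We write $\eps$ for the
empty word, $\capt{g}{e}$ for a capture group named $g$, $\atom{e}$ for an
atomic group, and $\ahead{e}$ for a lookahead. The interval $[i,j)$ lies between
positions $i$ and $j$, counted from $0$.}
The first iteration reads $a$ and then takes $\eps$. The second iteration first
tries $\eps$ twice, and here the dialects differ. PCRE accepts this empty
iteration, leaves the loop, and reports $[0,1)$. ECMAScript rejects it,
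backtracks into the iteration to read $b$, and reports $[0,2)$.

Four rules determine the result of the search~\cite{ECMA,PCRE}.
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
\item An alternation tries its left branch first. A greedy quantifier tries to
      iterate before it stops, and a lazy one does the opposite.
\item An atomic group or a lookaround commits to the first match of its body.
\item In PCRE, an empty iteration ends its loop. In ECMAScript, an empty
      iteration fails unless it is the mandatory first iteration of a plus.
\item A group reports its last match. In ECMAScript only, each iteration first
      clears the groups inside it.
\end{enumerate}

Let the expression $E$ have $m$ nodes and the text $w$ have length $n$. Running
the search can take exponential time, while plain membership takes $O(mn)$
time~\cite{Tho68}. Can the result of the search be computed in $O(mn)$ time?
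Barri\`ere and Pit-Claudel~\cite{BP24} asked which features admit this bound,
and how the answer depends on the dialect. They obtained it for most of
ECMAScript, but left out the lazy plus over a \emph{nullable} body, one that can
match $\eps$. Their method for captures inside lookarounds needs the clearing
in rule~(iv), so it does not apply to PCRE. Fujinami and Hasuo~\cite{FH24}
handle atomic groups and lookarounds by memoization, in an analysis that assumes
an automaton without $\eps$-cycles. We show that the bound holds for all these
features together, in both dialects.

Section~\ref{sec:spec} fixes the syntax and the semantics. We exclude
back-references, and counted repetitions must be unrolled. The machine is a word
RAM whose words have $\Theta(\log(m+n+2))$ bits. The text is read-only and is
not counted as working space.

\begin{theorem}[Product-linear matching]\label{thm:main}
In both dialects, the first match of $E$ in $w$ and all its captures can be
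computed deterministically in $O(m(n+1))$ time and words, preprocessing
included. If $E$ has no right-to-left lookbehind, which is always so in the PCRE
dialect, then also:
\begin{enumerate}[label=(\alph*),leftmargin=*,nosep]
\item the matched interval can be computed in $O(m(n+1))$ time and $O(m)$ words;
\item for every integer $k\ge1$, the captures can be computed in $O(km(n+1))$
      time and $O(km(n+1)^{1/k})$ words.
\end{enumerate}
\end{theorem}

\paragraph{Contributions.}
\begin{itemize}[leftmargin=*,nosep]
\item We close the remaining case among the ECMAScript quantifiers $*$, $+$, and
      $?$: the nullable lazy plus.
\item To our knowledge, we give the first product-linear algorithm that follows
      the PCRE rule for empty iterations together with atomic groups, and the
      first that reports captures inside lookarounds without capture reset.
\item The lookaround algorithms of~\cite{BP24,FH24} keep tables with up to
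      $\Theta(mn)$ entries for lookaheads. Parts~(a) and~(b) avoid these tables.
\end{itemize}

\paragraph{Key ideas.}
Rule~(iii) makes the future of a search depend on which open iterations are
still empty. Once a subexpression has read a letter, none of the iterations
around it is empty, and its future depends only on its end position. As in the
POSIX parser of Uezato~\cite{Uez26}, we therefore scan backward, store one
continuation per node, and treat empty matches separately. Under backtracking,
however, the empty match can lie anywhere in the priority order. We split the
list of matches at its first empty entry. Three fields then describe the list,
and every operator acts on these fields in constant time
(Section~\ref{sec:summaries}). Captures are read from a shared representation of
the successful run (Section~\ref{sec:captures}).

\paragraph{Organization.}
Sections~\ref{sec:examples} and~\ref{sec:overview} present the difficulties and
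the algorithm on small inputs. After the definitions in Section~\ref{sec:spec},
Sections~\ref{sec:summaries}--\ref{sec:captures} prove Theorem~\ref{thm:main}.
Section~\ref{sec:all} treats repeated search, and Section~\ref{sec:related}
compares earlier work and states the limits of the result.

\section{Examples: Which match does backtracking find?}\label{sec:examples}

\paragraph{One point can have two futures.}
In the opening example, the search reaches $\eps\mid b$ at position $1$ twice.
The first visit belongs to an iteration that has read $a$, and choosing $\eps$
leads to another iteration. The second belongs to an iteration that has read
nothing, and the same choice ends the loop or fails. The node and the position
thus do not determine what happens next. The direct repair also records which
enclosing quantifier will detect an empty iteration. There can be $\Theta(m)$
candidates, so this gives a table with $\Theta(m^2n)$ entries.

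\paragraph{The empty match can lie in the middle.}
Let $f:=a\mid\eps\mid ab$ and $w:=\texttt{ab}$, in ECMAScript. From position $0$,
the greedy $f^+$ first reaches its end positions in the order $1,2,0$, so its
empty match comes last. The lazy $f^{+?}$ reaches them in the order $1,0,2$.
Rewriting $f^{+?}$ as $ff^{*?}$ gives the correct order, but doubles the
expression at each level of nesting.

\paragraph{Earlier invocations of a lookahead matter.}
Match $(\ahead{\capt{g}{a}\mid b}\,(a\mid b))^*$ against \texttt{ab}. The first
invocation of the lookahead sets $g=[0,1)$, and the second does not visit $g$.
ECMAScript has cleared $g$ by then, so it suffices to reconstruct the last
invocation. PCRE reports $g=[0,1)$. Replaying every invocation is too slow: on
$a^n$, the successful run of $(\ahead{\capt{g}{a}^*}\,a)^*$ assigns $g$ a total
of $n(n+1)/2$ times.

\section{Technical overview}\label{sec:overview}

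Return to $E=f^*$ with $f=(a\mid\eps)(\eps\mid b)$ on \texttt{ab}. Let
$\kappa_f(j)$ be the final result of the search after a nonempty iteration has
ended at $j$. For now, a result is an end position or the failure $\F$.

\paragraph{Three fields per node.}
At position $i$, the matches of $f$ form an ordered list. We record a triple
$(B,z,R)$. The field $B$ is the result of trying the matches that precede the
first empty one. The field $z$ describes that empty match. The field $R$ is the
result of trying all nonempty matches. Both $B$ and $R$ use $\kappa_f(j)$ only
for $j>i$, so a backward scan has the values they need.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}clcccc@{}}
\toprule
 & & \multicolumn{2}{c}{PCRE} & \multicolumn{2}{c}{ECMAScript}\\
$i$ & Ends of $f$, in order & $(B,z,R)$ & $\kappa_f(i)$ & $(B,z,R)$ & $\kappa_f(i)$\\
\midrule
2 & $2$     & $(\F,\eps,\F)$ & 2 & $(\F,\eps,\F)$ & 2\\
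1 & $1,2$   & $(\F,\eps,2)$  & 1 & $(\F,\eps,2)$  & 2\\
0 & $1,2,0$ & $(1,\eps,1)$   & 1 & $(2,\eps,2)$   & 2\\
\bottomrule
\end{tabular}
\caption{The scan on the opening example, with capture information omitted.}
\label{tab:trace}
\end{table}

At position $1$ of Table~\ref{tab:trace}, PCRE tries $B$, which fails, and then
accepts the empty iteration, which ends the match at $1$. ECMAScript ignores the
empty iteration and uses $R=2$. The algorithm never builds the lists in the
second column. It computes each triple from the triples of the children.

\paragraph{Failures that commit.}
In $\atom{a\mid ab}\,c$ on \texttt{abc}, the branch $a$ leaves the group and then
fails. This failure must not cause a try of $ab$. Following Fujinami and
Hasuo~\cite{FH24}, we index a failure by the atomic depth at which it occurs. A
choice tries its second option only after a failure at its own depth.

\paragraph{Sharing the runs.}
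A successful result also points to its sequence of capture events. Each
operation concatenates a constant number of such sequences, so all of them form
a graph of size $O(m(n+1))$. Only the last event of each kind matters. One
right-to-left traversal finds these events without expanding any vertex twice.

\section{Specification}\label{sec:spec}

We use the list-of-successes description of backtracking~\cite{Wad85,SMV12}.
Without back-references, no decision of the search depends on the captures, so a
subexpression can be described by the list of matches it offers, in order.

\paragraph{Expressions.}
The text has positions $0,\ldots,n$, and $w[i]$ follows position $i$. The
grammar is
\[
 e::= a\ \big|\ \tau\ \big|\ e\,e\ \big|\ (e\mid e)\ \big|\ e^{q}\ \big|\
      \atom{e}\ \big|\ \capt{g}{e}\ \big|\ \mathsf{look}(e).
\]
A \emph{letter} $a$ is a set of characters, and an \emph{anchor} $\tau$ is a
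predicate on positions. Both are tested in constant time, and $\eps$ is the
anchor that always holds. The quantifier $q$ is $*$, $+$, or $?$, greedy or
lazy. A possessive quantifier is a greedy one inside an atomic group. Capture
names are distinct.

A lookaround is positive or negative and is of one of three kinds. A
\emph{lookahead} at $i$ runs its body from $i$. A \emph{fixed lookbehind} with
offset $\ell$ runs its body from $i-\ell$; this is the PCRE form, in which the
body has the fixed length $\ell$. A \emph{right-to-left lookbehind}, the
ECMAScript form, runs its body leftward from $i$. Cutting $E$ above the body of
every lookaround divides it into \emph{units}. We require the offset $\ell$ to be
at most the number of letters in the unit of the body, as it is for a body of
fixed length without counters.

We give the definitions for a unit that runs left to right. For a right-to-left
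unit they are mirrored: positions decrease, and a concatenation runs its right
operand first.

\paragraph{Marks.}
Replace $\capt{g}{f}$ by the concatenation $\lft_g\,f\,\rgt_g$, where $\lft_g$
and $\rgt_g$ are new leaves called \emph{marks}. In ECMAScript, also add a mark
$\reset_e$ to the body of each quantifier $e$, placed so that it runs first. The
size remains $O(m)$. An \emph{event} is a pair of a mark and a position, and a
\emph{trace} is a word of events.

\paragraph{Lists.}
A \emph{list at $i$} is a finite sequence of pairs $(j,u)$, each with an
\emph{end} $j\ge i$ and a trace $u$. An entry is \emph{empty} if $j=i$ and
\emph{positive} otherwise. Write $X\app X'$ for the concatenation of two lists,
$X_\pos$ for the positive entries of $X$, and $\head(X)$ for the list that keeps
only the first entry of $X$, if any. The list $v\cdot X$ prefixes $v$ to every
trace of $X$. If $Y(j)$ is a list at $j$ for every relevant $j$, put
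\[
 [(j_1,u_1),\ldots,(j_r,u_r)]\ltimes Y:=u_1\cdot Y(j_1)\app\cdots\app u_r\cdot Y(j_r).
\]

\begin{definition}[Matches]\label{def:matches}
The list $M_e(i)$ is defined as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A letter $a$ has the list $[(i+1,\eps)]$ if $i<n$ and $w[i]\in a$, and the
      list $[\,]$ otherwise.
\item Anchors, marks, and lookarounds are \emph{tests}. A test either fails,
      with the list $[\,]$, or succeeds with a trace $z$, with the list
      $[(i,z)]$. An anchor that holds has $z=\eps$. A mark $x$ always succeeds,
      with $z=(x,i)$. For a lookaround, let $X$ be the list of its body at the
      position where the body starts, or $[\,]$ if that position is negative.
      A positive lookaround succeeds if $X\ne[\,]$, with the trace of the first
      entry of $X$. A negative one succeeds if $X=[\,]$, with $z=\eps$.
\item $M_{fh}(i):=M_f(i)\ltimes M_h$, \ $M_{f\mid h}(i):=M_f(i)\app M_h(i)$, and
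      $M_{\atom{f}}(i):=\head(M_f(i))$.
\item Let $e$ be a quantifier with body $f$. Its optional iterations are
      $O(i):=M_f(i)$ in PCRE and $O(i):=M_f(i)_\pos$ in ECMAScript. Let
      $\opt_i(X)$ be $X\app[(i,\eps)]$ if $e$ is greedy and $[(i,\eps)]\app X$ if
      $e$ is lazy. For $i=n,\ldots,0$, put
      \[
       L_e(i):=O(i)\ltimes S_e^i,\qquad S_e(i):=\opt_i(L_e(i)),
      \]
      where $S_e^i(j):=S_e(j)$ for $j>i$ and $S_e^i(i):=[(i,\eps)]$. Then
      $M_e(i)$ is $\opt_i(O(i))$ for an option and $S_e(i)$ for a star. For a
      plus, it is $L_e(i)$ in PCRE and $M_f(i)\ltimes S_e$ in ECMAScript.
\end{enumerate}
\end{definition}

The clause $S_e^i(i)=[(i,\eps)]$ is the PCRE rule that an empty iteration ends
the loop. The ECMAScript clauses transcribe the procedure
\texttt{RepeatMatcher}~\cite[Section~22.2.2]{ECMA}.

\begin{definition}[Answer]\label{def:answer}
Let $i$ be the least position with $M_E(i)\ne[\,]$, and let $(j,u)$ be the first
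entry of this list. The \emph{first match} is $[i,j)$; if there is no such $i$,
the search fails. A capture $g$ is \emph{set} if $u$ contains an event of
$\lft_g$, and the last such event is followed by no event of $\reset_e$ for a
quantifier $e$ above $g$. A capture that is set reports the interval between the
positions of the last events of $\lft_g$ and $\rgt_g$.
\end{definition}

Let $\last(u)$ be the subsequence of $u$ that keeps the last event of each mark.
It has length $O(m)$ and determines all captures in $O(m)$ time: traverse $E$
from the root, carrying the latest reset among the ancestors. Comparing the times
of assignments and resets in this way is due to Barri\`ere and
Pit-Claudel~\cite{BP24}.

\section{Summarizing lists of matches}\label{sec:summaries}

\subsection{Outcomes and continuations}

Fix a \emph{level} $d\ge1$. An \emph{outcome} of level $d$ is a success $(j,u)$
or one of the failures $\F_1,\ldots,\F_d$. Write $\F$ for $\F_d$. A trace $v$
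acts on outcomes by $v\cdot(j,u):=(j,vu)$ and $v\cdot\F_c:=\F_c$. We use $\bot$
for a missing trace and put $\bot\cdot x:=\F$. Define
\[
 x\oplus y:=\begin{cases}x&\text{if }x\ne\F,\\ y&\text{if }x=\F.\end{cases}
\]
This operation is associative with identity $\F$, and the action of a trace
distributes over it. A \emph{continuation} $\kappa$ of level $d$ maps positions
to outcomes of level $d$. Feeding a list to it gives
\[
 [(j_1,u_1),\ldots,(j_r,u_r)]\feed\kappa
 :=u_1\cdot\kappa(j_1)\oplus\cdots\oplus u_r\cdot\kappa(j_r),
 \qquad [\,]\feed\kappa:=\F.
\]

\begin{lemma}[Laws of feeding]\label{lem:laws}\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*,nosep]
\item $(X\app X')\feed\kappa=(X\feed\kappa)\oplus(X'\feed\kappa)$.
\item If $\kappa'(j)=Y(j)\feed\kappa$ for every end $j$ in $X$, then
      $(X\ltimes Y)\feed\kappa=X\feed\kappa'$.
\item Deleting an entry whose end also occurs earlier in $X$ does not change
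      $X\feed\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is associativity. Distributivity gives
$(u\cdot Y(j))\feed\kappa=u\cdot\kappa'(j)$, and (b) follows from (a). For (c),
let $j$ be the repeated end. If $\kappa(j)=\F$, the deleted term is the identity.
Otherwise an earlier term differs from $\F$, and the deleted term is ignored.
\end{proof}

\subsection{Five operations}

Let $X$ be a list at $i$. Let $X_\pre$ consist of the entries before its first
empty entry, or of all entries if none is empty. Let $z$ be the trace of the
first empty entry, or $\bot$ if there is none. The \emph{summary} of $X$ is
\[
 \sigma(X,\kappa):=(B,z,R),\qquad B:=X_\pre\feed\kappa,\qquad R:=X_\pos\feed\kappa .
\]
It depends on $\kappa(j)$ only for $j>i$. If $z=\bot$, then $B=R$.

For summaries $s=(B,z,R)$ and $s'=(B',z',R')$, put
$R'':=B\oplus z\cdot R'\oplus R$ and define
\begin{align*}
 \run(s,x)&:=B\oplus z\cdot x\oplus R,\\
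 \pos(s)&:=(R,\bot,R),\\
 s\boxplus s'&:=\begin{cases}
   (B\oplus B',\ z',\ R\oplus R')&\text{if }z=\bot,\\
   (B,\ z,\ R\oplus R')&\text{otherwise,}\end{cases}\\
 s\boxtimes s'&:=\begin{cases}
   (R'',\ \bot,\ R'')&\text{if }z=\bot\text{ or }z'=\bot,\\
   (B\oplus z\cdot B',\ zz',\ R'')&\text{otherwise.}\end{cases}
\end{align*}
The fifth operation takes a summary $s$ of level $d+1$:
\[
 \cut(s):=\begin{cases}
   (B,\ \bot,\ B)&\text{if }B\ne\F_{d+1},\\
   (\F_d,\ z,\ \F_d)&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Summaries compose]\label{lem:compose}
Let $X$ and $X'$ be lists at $i$, and let $\kappa$ and $\kappa'$ be
continuations of level $d$.
\begin{enumerate}[label=(\alph*),leftmargin=*,nosep]
\item $X\feed\kappa=\run(\sigma(X,\kappa),\kappa(i))$.
\item $\sigma(X_\pos,\kappa)=\pos(\sigma(X,\kappa))$.
\item $\sigma(X\app X',\kappa)=\sigma(X,\kappa)\boxplus\sigma(X',\kappa)$.
\item If $\kappa'(j)=Y(j)\feed\kappa$ for all $j>i$, then
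      $\sigma(X\ltimes Y,\kappa)=\sigma(X,\kappa')\boxtimes\sigma(Y(i),\kappa)$.
\item $\sigma(\head(X),\kappa)=\cut(s)$, where $s$ is the summary of $X$ for
      $\kappa$ computed at level $d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(B,z,R)$ be the summary of $X$ that occurs on the right side of the claim.
Let $X_\post$ consist of the positive entries after the first empty one, and let
$A$ be the outcome of feeding $X_\post$ to the continuation of that summary. Then
$R=B\oplus A$. For every outcome $y$ we have
\begin{equation}\label{eq:absorb}
 B\oplus y\oplus A=B\oplus y\oplus R,
\end{equation}
since both sides equal $B$ if $B\ne\F$, and $A=R$ if $B=\F$.

(a) If $z=\bot$, both sides equal $B$. Otherwise delete all empty entries but the
first, by Lemma~\ref{lem:laws}(c). The remaining list gives
$B\oplus z\cdot\kappa(i)\oplus A$, and \eqref{eq:absorb} applies.

(b) The list $X_\pos$ has no empty entry, and feeding it gives $R$.

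(c) The positive entries are $X_\pos\app X'_\pos$. If $X$ has an empty entry, the
first empty entry and its predecessors are those of $X$. Otherwise the first
empty entry, if any, is that of $X'$, and
$(X\app X')_\pre=X_\pre\app X'_\pre$.

(d) Write $\sigma(Y(i),\kappa)=(B',z',R')$. A positive entry of $X$ contributes
only positive entries to $X\ltimes Y$. If $z=\bot$, all entries are therefore
positive, and Lemma~\ref{lem:laws}(b) gives the outcome $R$, which equals $R''$.

Now let $z\ne\bot$, and consider the positive entries of $X\ltimes Y$. The first
empty entry of $X$ contributes $z\cdot Y(i)_\pos$. Every later empty entry of $X$
contributes the same ends again, so Lemma~\ref{lem:laws}(c) deletes its
contribution. What remains is
\[
 (X_\pre\ltimes Y)\ \app\ z\cdot Y(i)_\pos\ \app\ (X_\post\ltimes Y).
\]
Its outcome is $B\oplus z\cdot R'\oplus A$, which is $R''$ by \eqref{eq:absorb}.
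If $z'=\bot$, then $X\ltimes Y$ has no empty entry. Otherwise its first empty
entry has the trace $zz'$ and is preceded by
$(X_\pre\ltimes Y)\app z\cdot Y(i)_\pre$, whose outcome is $B\oplus z\cdot B'$.

(e) The continuation $\kappa$ never returns $\F_{d+1}$. Hence $B\ne\F_{d+1}$
exactly when $X$ begins with a positive entry $(j,u)$, and in that case
$B=u\cdot\kappa(j)$. The list $[(j,u)]$ has the summary $(B,\bot,B)$ at level $d$.
In the other case $\head(X)$ is $[\,]$ with $z=\bot$, or it is $[(i,z)]$. Its
summary is then $(\F_d,z,\F_d)$.
\end{proof}

\section{Linear-time evaluation of each position}\label{sec:scan}

Fix a left-to-right unit with root $U$, and suppose that the results of its tests
are available. The \emph{level} of a node is one more than the number of atomic
groups of the unit that properly contain it. All operations at a node use its
level.

\subsection{One continuation per node}

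Put $\kappa_U(j):=(j,\eps)$. For a child $f$ of a node $e$, define
\begin{equation}\label{eq:kappa}
 \kappa_f(j):=\begin{cases}
  M_h(j)\feed\kappa_e&\text{if $e=fh$ and $f$ is its left child,}\\
  S_e(j)\feed\kappa_e&\text{if $e$ is a star or a plus,}\\
  \kappa_e(j)&\text{otherwise.}
 \end{cases}
\end{equation}
By induction from the root, $\kappa_e$ is a continuation of the level of $e$. Let
$\sigma_e(i):=\sigma(M_e(i),\kappa_e)$. Since $\kappa_U$ never fails,
$M_U(i)\feed\kappa_U$ is the first entry of $M_U(i)$, or $\F_1$ if this list is
$[\,]$. By Lemma~\ref{lem:compose}(a), it equals
\begin{equation}\label{eq:first}
 \run\bigl(\sigma_U(i),(i,\eps)\bigr).
\end{equation}

\subsection{Two passes}

Let $\one:=(\F,\eps,\F)$, the summary of $[(i,\eps)]$. At a quantifier $e$ with
body $f$, let $o$ be $\sigma_f(i)$ in PCRE and $\pos(\sigma_f(i))$ in ECMAScript.
Put $s_e(i):=o\boxplus\one$ if $e$ is greedy, and $s_e(i):=\one\boxplus o$ if it
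is lazy.

The scan handles the positions $i=n,\ldots,0$. At each one, it computes the
summaries in postorder by Table~\ref{tab:rules}. It then sets
$\kappa_U(i)=(i,\eps)$ and computes, in preorder,
\begin{equation}\label{eq:down}
 \kappa_f(i)=\begin{cases}
  \run(\sigma_h(i),\kappa_e(i))&\text{if $e=fh$ and $f$ is its left child,}\\
  \run(s_e(i),\kappa_e(i))&\text{if $e$ is a star or a plus,}\\
  \kappa_e(i)&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{table}[H]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Node $e$ & $\sigma_e(i)$\\
\midrule
letter $a$ & $(x,\bot,x)$, where $x=\kappa_e(i+1)$ if $i<n$ and $w[i]\in a$, and $x=\F$ otherwise\\
test & $(\F,z,\F)$, where $z$ is its trace at $i$, or $\bot$ if it fails\\
$f\mid h$ & $\sigma_f(i)\boxplus\sigma_h(i)$\\
$fh$ & $\sigma_f(i)\boxtimes\sigma_h(i)$\\
$\atom{f}$ & $\cut(\sigma_f(i))$\\
option or star & $s_e(i)$\\
plus, in PCRE & $\sigma_f(i)$\\
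plus, in ECMAScript & $\sigma_f(i)\boxtimes s_e(i)$\\
\bottomrule
\end{tabular}
\caption{The postorder pass. The body of a quantifier is $f$.}
\label{tab:rules}
\end{table}

\begin{proposition}[Correctness of the scan]\label{prop:scan}
Table~\ref{tab:rules} and equation~\eqref{eq:down} are valid at every node and
position. They use a constant number of operations per node, and the only values
needed from position $i+1$ are the outcomes $\kappa_e(i+1)$ at the letters.
\end{proposition}
\begin{proof}
The rows for letters and tests follow from the definition of a summary. The
children of an alternation, the right child of a concatenation, and the child of
an atomic group have the continuation $\kappa_e$. The left child of a
concatenation has the continuation required by Lemma~\ref{lem:compose}(d). Parts
(c), (d), and (e) of that lemma give the next three rows.

At a quantifier, $o=\sigma(O(i),\kappa_f)$ by Lemma~\ref{lem:compose}(b). For an
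option we have $\kappa_f=\kappa_e$, and part~(c) gives $\sigma_e(i)=s_e(i)$. For
a star or a plus, \eqref{eq:kappa} gives $\kappa_f(j)=S_e^i(j)\feed\kappa_e$ for
$j>i$, and $S_e^i(i)$ has the summary $\one$. Part~(d) gives
\[
 \sigma(L_e(i),\kappa_e)=o\boxtimes\one=o .
\]
The last equality holds because every summary $(B,z,R)$ satisfies $B\oplus R=R$,
and $B=R$ when $z=\bot$. This proves the row for the PCRE plus. Part~(c) now
gives $\sigma(S_e(i),\kappa_e)=s_e(i)$, which proves the row for the star. For
the ECMAScript plus, apply part~(d) to $M_f(i)\ltimes S_e$.

Finally, $\sigma_h(i)$ and $s_e(i)$ are the summaries of $M_h(i)$ and $S_e(i)$
for $\kappa_e$. Lemma~\ref{lem:compose}(a) therefore turns \eqref{eq:kappa} into
\eqref{eq:down}. The first pass reads only the summaries of the children and the
stated values from $i+1$. The second reads only the first pass and the value at
the parent.
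\end{proof}

Represent each trace by a vertex of an acyclic \emph{trace graph}, whose leaves
are events or $\eps$ and whose inner vertices are concatenations of two earlier
vertices. Every operation then takes constant time and creates a constant number
of vertices.

\begin{proposition}[All starts]\label{prop:all-starts}
The first entries of all lists $M_E(i)$, $0\le i\le n$, with their traces given
in one trace graph, can be computed in $O(m(n+1))$ time and words.
\end{proposition}
\begin{proof}
Scan the units from the innermost outward, and store \eqref{eq:first} for each
unit and position. A lookaround is evaluated by one lookup in the table of its
body. A right-to-left unit is scanned by the mirrored rules, with positions in
increasing order. The units are disjoint, so their sizes sum to $O(m)$.
\end{proof}

\section{Recovering the captures}\label{sec:captures}

\subsection{The last event of each mark}

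A trace can be much longer than its graph, so we compute $\last(u)$ on the graph
itself. For later use, we allow leaves that are \emph{variables}, standing for
unknown traces. A list of vertices and events denotes the concatenation of its
items.

\begin{lemma}[Reduction]\label{lem:reduce}
Let $\Phi$ be a list of vertices and events from which $r$ vertices are
reachable. In $O(m+|\Phi|+r)$ time we can compute a list $\Phi'$ of events and
variables such that $\last(\Phi')=\last(\Phi)$ for all values of the variables.
It contains at most one event per mark and no variable twice.
\end{lemma}
\begin{proof}
Place $\Phi$ on a stack with its rightmost item on top, and start with
$\Phi'=[\,]$. Pop items until the stack is empty. Discard $\eps$, any vertex that
was popped before, and any event whose mark already has an event in $\Phi'$.
Prepend any other event or variable to $\Phi'$. For any other concatenation $yy'$,
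push $y$ and then $y'$. Each vertex is expanded at most once, which gives the time
bound.

Fix values for the variables. Call a popped item \emph{finished} once everything
pushed on its behalf has been processed. We claim that every mark in the trace of
a finished item occurs in the trace of $\Phi'$. Induct on the time of finishing.
The claim is immediate for events, for $\eps$, and for a variable that is
prepended. For an expanded vertex it follows from the two children. Suppose that
a vertex is popped a second time. Its first copy is already finished, because
only proper descendants are popped while that copy is unfinished. The claim
follows from the first copy.

Now consider the trace of the stack followed by that of $\Phi'$. Expanding or
prepending an item does not change it. By the claim, discarding an item removes a
factor all of whose marks occur again further right. Its image under $\last$ is
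therefore invariant.
\end{proof}

Without variables, $\Phi'$ is exactly $\last(\Phi)$.

\subsection{One scan for all units}\label{sec:sync}

For the rest of this section, assume that $E$ has no right-to-left lookbehind.
The \emph{shift} of a unit is the sum of the offsets of the fixed lookbehinds
that contain it. Let $\Delta$ be the largest shift. Since the units are disjoint,
$\Delta\le m$.

Run the steps $t=n+\Delta,\ldots,0$. In step $t$, a unit with shift $s$ is
\emph{active} if $0\le t-s\le n$, and then it handles position $t-s$. Order the
units by decreasing shift, with inner units first among equal shifts, and process
the active units in this order. A lookaround with offset $\ell$ in a unit with
shift $s$ needs the result of its body at $t-s-\ell$, where $\ell=0$ for a
lookahead. The body has the shift $s+\ell$. Either that position is negative, or
the body has handled it earlier in the same step. No tables are needed.

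Counting sort gives the order in $O(m)$ time. The active units are consecutive in
it, so two pointers delimit them. Each step takes $O(m)$ time, and all steps take
$O(m(n+1))$ time, because each unit is active $n+1$ times.

The \emph{state} between two steps consists of $t$, the two pointers, one outcome
per letter, and the most recent successful result of the root unit with its
start. Initially the outcomes are failures. Starts are examined in decreasing
order, so the final state holds the first match. The \emph{skeleton} of a state
is the state with its traces erased. The rules inspect a field $z$ only to test
whether $z=\bot$, and never inspect the trace of a success. Hence the scan can be
run on skeletons, which take $O(m)$ words.

\subsection{Replaying the scan}

\begin{lemma}[Captures from checkpoints]\label{lem:replay}
If the search succeeds with the trace $u$, then for every integer $k\ge1$,
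$\last(u)$ can be computed in $O(km(n+1))$ time and $O(km(n+1)^{1/k})$ words.
\end{lemma}
\begin{proof}
Group consecutive steps into \emph{rounds}, ending a round as soon as its cost
reaches $m$. There are $N=O(n+1)$ rounds, each of cost $O(m)$. Let $C_r$ be the
state after round $r$, and call its places for traces \emph{slots}. Given the
skeleton of $C_{r-1}$, we can run round $r$ with one variable per occupied slot.
This produces, in $O(m)$ time, a trace graph that expresses each slot of $C_r$ in
terms of events and slots of $C_{r-1}$.

For $r=N,\ldots,0$, we construct a list $\Phi_r$ of $O(m)$ events and slots of
$C_r$ with $\last(\Phi_r)=\last(u)$. Let $\Phi_N$ consist of the slot of the first
match. To obtain $\Phi_{r-1}$, replace the slots in $\Phi_r$ by their vertices in
the graph of round $r$, and apply Lemma~\ref{lem:reduce}. This takes $O(m)$ time
and leaves $O(m)$ items. The state $C_0$ holds no traces, so $\Phi_0=\last(u)$.

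It remains to produce the skeletons in reverse order, which standard
checkpointing does (see, e.g.,~\cite{Gri92}). Let $b:=\lceil N^{1/k}\rceil$.
Divide the rounds into at most $b$ blocks of at most $b^{k-1}$ rounds. Run through
them once, saving the skeleton at the start of each block, and then treat the
blocks recursively from last to first. Each of the $k$ levels runs each round at
most once and holds at most $b$ skeletons at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:all-starts} gives the first match and a vertex for its trace
$u$. Lemma~\ref{lem:reduce} gives $\last(u)$ in $O(m(n+1))$ time and words, and
$\last(u)$ gives the captures in $O(m)$ time. Part~(a) is the scan on skeletons
from Section~\ref{sec:sync}, and part~(b) follows from Lemma~\ref{lem:replay}.
\end{proof}

\section{Reporting all matches}\label{sec:all}

A global search repeats Definition~\ref{def:answer} on later starts. After a match
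$[i,j)$, it admits the starts from $j$ onward if $j>i$, and from $j+1$ onward
otherwise. Restarting a matcher after each match can take quadratic time in $n$,
as for $a^*b\mid a$ on $a^n$.

\begin{corollary}[Global search]\label{cor:global}
In both dialects, all intervals of a global search can be reported in $O(m(n+1))$
time. If no capture lies inside a lookaround, the same bound includes the captures
of every match.
\end{corollary}
\begin{proof}
The intervals are read from the table of Proposition~\ref{prop:all-starts}. If the
lookarounds contain no captures, give them the trace $\eps$. Every field $z$ of the
root unit then uses only vertices created at its own position. A success with the
end $j$ is created at position $j$ and afterwards only receives such fields as
prefixes. The trace of a match $[i,j)$ therefore reaches $O(m(j-i+1))$ vertices.
Apply Lemma~\ref{lem:reduce} to each match, stamping popped vertices with the
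number of the match. There are at most $n+1$ matches, of total length at most $n$.
\end{proof}

\section{Related work and scope}\label{sec:related}

Table~\ref{tab:related} lists the closest algorithms. A bound that is linear in
$n$ for each fixed expression need not be linear in $m$.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.26\linewidth}
>{\raggedright\arraybackslash}p{.52\linewidth}l@{}}
\toprule
Work & Coverage & Time\\
\midrule
Frisch--Cardelli~\cite{FC04} & Greedy parsing without empty iterations, atomic
groups, or lookarounds & $O(mn)$\\[3pt]
Moseley et al.~\cite{Mos23} & .NET priorities without atomic groups or
lookarounds & linear in $n$\\[3pt]
Mamouras and Chattopadhyay~\cite{MC24} & Lookarounds without backtracking
priorities & $O(mn)$\\[3pt]
Fujinami--Hasuo~\cite{FH24} & Atomic groups and lookarounds, analyzed without
$\eps$-cycles & linear in $n$\\[3pt]
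Barri\`ere and Pit-Claudel~\cite{BP24} & ECMAScript with captures and lookarounds,
without the nullable lazy plus & $O(mn)$\\[3pt]
Theorem~\ref{thm:main} & Both dialects, with all operators of
Section~\ref{sec:spec} and all captures & $O(m(n+1))$\\
\bottomrule
\end{tabular}
\caption{Algorithms for prioritized matching and lookarounds.}
\label{tab:related}
\end{table}

\paragraph{Empty iterations.}
Frisch and Cardelli~\cite{FC04} compute feasibility backward and use a progress
flag to exclude empty iterations. Barri\`ere and Pit-Claudel~\cite{BP24} adapt a
forward simulation to the optional iterations of ECMAScript, and give separate
constructions for the nonnullable plus and the nullable greedy plus. The latter
case is special in our algebra too: its first and third fields coincide. The
lazy plus, and the nullable loops of PCRE, can have different first and third
fields.

\paragraph{Backward scans.}
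Uezato~\cite{Uez26} computes POSIX parses in product-linear time. From that
algorithm we take the restriction of stored continuations to positive matches,
and the insertion of an empty match in one step. In POSIX, a positive match
always beats an empty one from the same start, and the preferred empty parse does
not depend on the position. Neither property holds here. Lemma~\ref{lem:compose}
replaces them.

\paragraph{Memoization and lookarounds.}
Davis, Servant, and Lee~\cite{DSL21} memoize the failures of a backtracking
matcher. Berglund, Drewes, and van der Merwe~\cite{BDM14} note that memoizing
their model of the Java matcher must also track the flags that prevent
$\eps$-cycles. Fujinami and Hasuo~\cite{FH24} introduce the indexed failures that
we use. They remark that rules for empty iterations can be added to their
algorithms, and analyze the case without $\eps$-cycles. Evaluating lookarounds
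from the inside out, with one table each, follows~\cite{BP24,MC24}.

\paragraph{Limits of the result.}
Definitions~\ref{def:matches} and~\ref{def:answer} formalize the four rules of
Section~\ref{sec:intro}. Our theorems concern this formal semantics, and we have
not tested it against particular engines. We do not treat recursion,
conditionals, control verbs, or the variable-length lookbehinds of recent PCRE2
releases. The scan reads the whole text even when the match is near its start.
With right-to-left lookbehinds, our space bound remains $O(m(n+1))$.

Two further exclusions have complexity-theoretic reasons. Back-references
together with lookarounds make ECMAScript matching PSPACE-hard~\cite{DBP26}.
Counted repetition, measured as written, rules out
$O(n^{2-\delta}\operatorname{poly}(m))$ time for every $\delta>0$ under the
Orthogonal Vectors Conjecture~\cite{NNT26}. Finally, plain membership already has
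no $O((mn)^{1-\delta})$-time algorithm under the Strong Exponential Time
Hypothesis~\cite{BI16}, so under that hypothesis the time in
Theorem~\ref{thm:main} cannot be improved by a polynomial factor.

\end{document}
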